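# Maximum entropy of constant curvature black holes in a finite cavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Creighton and Mann assigned an entropy to the Bañados constant curvature black hole inside a wall of finite radius and showed that it obeys a first law. We prove that this entropy is a global maximum. We consider all time-symmetric initial data of the same topology in four-dimensional General Relativity that have non-negative matter density and a horizon meeting the wall orthogonally. If the wall has the same metric and nowhere a larger quasilocal energy density, the entropy is at most that of the constant curvature black hole. Equality forces the two geometries to agree outside the horizon. For other energy densities we obtain an explicit logarithmic bound, and the first law becomes an inequality whose quadratic remainder depends only on the wall data. The wall may have any radius, and no symmetry or smallness is assumed in the interior.

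---

The thermodynamic picture of a black hole asks for more than a first law. That law makes the entropy stationary at fixed energy and size, whereas a state of equilibrium should have the largest entropy that these data allow. In General Relativity the stronger statement is an inequality of Penrose type, and its proof depends on the kind of horizon involved.

The constant curvature black hole (CCBH) of Bañados [1] is a quotient of anti-de Sitter spacetime whose Killing horizon is not compact. Creighton and Mann [2] enclosed it in a wall and found its entropy to be one quarter of the area of a cylinder that ends on the wall. They also verified an integral form of the first law. Ross and Titchener [3] later related this area to the de Sitter horizon of the boundary theory. Guilleminot, Olea and Petrov [4], on the other hand, found that the renormalized action vanishes in even dimensions and concluded that the CCBH carries no entropy.

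In this letter we show that the entropy of Ref. [2] is a true maximum. Maximizing a horizon area at fixed boundary data is the idea behind the outer entropy [5], but the nearest bounds known to us concern closed horizons or boundaries at infinity. The quasilocal Penrose inequalities descended from the Shi–Tam theorem [6] assume that the horizon does not meet the wall. So do the anti-de Sitter Penrose inequalities of Lee and Neves [7] and of the recent preprint [8]. For horizons that reach infinity, Lashkari *et al.* [9] argued from holography that the first law should extend to an inequality, and Fischetti and Wiseman [10] bounded such areas using inverse mean curvature flow. Our horizon ends on a finite wall of non-uniform temperature. We use the level set method of Stern [11], with a new field equation and a new condition at the wall.

In units with $G=\ell=1$, the non-rotating CCBH has the line element

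$$ds^2=d\rho^2+\sinh^2\!\rho\,(d\theta^2-\sin^2\!\theta\,dt^2)+r_{\rm H}^2\cosh^2\!\rho\,d\phi^2, \tag{1}$$

where $0\le\theta\le\pi$ and $\phi$ has period $2\pi$. The radial coordinate of Ref. [2] is $r=r_{\rm H}\cosh\rho$. At the wall $r=R>r_{\rm H}$ we write $a=\sinh\rho$ and $b=\cosh\rho$. The static slice $\Sigma_0$ inside the wall is half of a solid torus. It is bounded by the wall $B$ and by the totally geodesic cylinder $A_0$ on which $\theta=0,\pi$.

Let $H$ be the outward mean curvature of the wall. The Brown–York energy density [12] is $\mathcal E=-r_{\rm H}abH/8\pi$. For the CCBH [2],

$$S_0=\tfrac14|A_0|=\pi r_{\rm H}a,\qquad H_0=\frac ba+\frac ab,\qquad \beta=2\pi N,\qquad N=a\sin\theta . \tag{2}$$

When the wall metric is held fixed, the first law reads

$$\delta S=\int_0^\pi\! d\theta\int_0^{2\pi}\!d\phi\;\beta\,\delta\mathcal E . \tag{3}$$

We compare $\Sigma_0$ with any smooth, compact, connected, oriented three-geometry $\Sigma$ whose boundary is connected and consists of two faces $A$ and $B$ with a common edge. We require four conditions.

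(a) The scalar curvature satisfies $\mathcal R\ge-6$. This holds on a time-symmetric or maximal slice with non-negative matter density.

(b) The face $B$ is isometric to the wall of $\Sigma_0$.

(c) The face $A$ meets $B$ at right angles and has non-negative outward mean curvature. Thus $A$ may be minimal, or trapped as seen from the wall.

(d) Every embedded sphere separates $\Sigma$, and the $\phi$ circle is not contractible in $\Sigma$. Both are true if $\Sigma$ has the topology of $\Sigma_0$.

As in Ref. [13], we define the entropy by taking $4S$ to be the infimum of the areas of surfaces in $\Sigma$ with edge $\partial B$ that are homologous to $A$. In $\Sigma_0$ the orthogonal projection onto $A_0$ does not increase area, so this definition returns $S_0$. We measure the excess of energy density by the function

$$\varepsilon=\frac{8\pi(\mathcal E-\mathcal E_0)}{r_{\rm H}}=\frac{H_0-H}{\gamma},\qquad \gamma=\frac1{ab}=H_0-\frac{2a}{b}. \tag{4}$$

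We shall prove three statements. First, if $\bar\varepsilon=\max_B\varepsilon<1$, then

$$S\le S_0\,[\,1-\ln(1-\bar\varepsilon)\,]. \tag{5}$$

In particular, $\mathcal E\le\mathcal E_0$ implies $S\le S_0$.¹ Second, if $\eta=\max_B|\varepsilon|\le\frac12$, then

$$S-S_0\le\int_0^\pi\! d\theta\int_0^{2\pi}\!d\phi\;\beta\,(\mathcal E-\mathcal E_0)+5S_0\,\eta^2 . \tag{6}$$

Third, if $\mathcal E\le\mathcal E_0$ and $S=S_0$, then $\mathcal E=\mathcal E_0$ and $\Sigma$ contains an isometric copy of $\Sigma_0\setminus A_0$ with the same wall.

Our starting point is an identity for a function $u$ on $\Sigma$. Let $w=|\nabla u|$ and $\nu=\nabla u/w$. The level surfaces $L_z=\{u=z\}$ have Gauss curvature $K$, mean curvature $h$ and shear $\mathring h$, and $\nabla^\top$ is the gradient along them. Where $w>0$, the Bochner and Gauss formulas show [11] that $Y=\nabla w-(\Delta u)\nu$ obeys

$$2\,\nabla\!\cdot Y=w\big[\mathcal R-2K+|\mathring h|^2-\tfrac12h^2+2|\nabla^\top\ln w|^2\big]-2h\,\partial_\nu w . \tag{7}$$

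For a function $\Phi(z,w)$, evaluated at $z=u$, we impose the equation

$$\Delta u=F(u,w),\qquad F=\tfrac12\Phi+\tfrac14w\,\Phi_w . \tag{8}$$

Then $\partial_\nu w=F-hw$. On completing the square in $h$, we find that the vector $Z=2Y+\Phi\nu=2\nabla w-\frac12\Phi_w\nabla u$ satisfies

$$\nabla\!\cdot Z=w\,(\mathcal R+6+P-2K+\mathcal D), \tag{9}$$

where

$$P=|\mathring h|^2+\tfrac32\big(h-\tfrac12\Phi_w\big)^2+2|\nabla^\top\ln w|^2,\qquad 
\mathcal D=\Phi_z-6+\frac{\Phi_w}{2w}\big(\Phi-\tfrac14w\Phi_w\big). \tag{10}$$

The equation $\mathcal D=0$ is of Hamilton–Jacobi type. For $z>0$ we use the following solution, in which $D=3z^2+2z$:²

$$\Phi^*(z,w)=\begin{cases}4w, & w\le z,\\[2pt] 2+6z-\dfrac{(D-w^2)^2}{2z^2(1+z)}, & z\le w\le\sqrt D,\\[8pt] 2+6z, & w\ge\sqrt D .\end{cases} \tag{11}$$

The first and last branches are clearly solutions. On the middle branch the variable $y=(D-w^2)/[2z(1+z)]$ runs from $1$ to $0$, and

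$$\Phi^*_w=\frac{4wy}{z},\qquad \Phi^*-\tfrac14w\Phi^*_w=2+6z-(2+3z)y,\qquad \Phi^*_z=6-\frac{2y}{z}\big[2+6z-(2+3z)y\big].$$

Hence $\mathcal D=0$ there too. The branches join with Lipschitz first derivatives, and $0\le w\Phi^*_w\le4\Phi^*$ throughout.

In the CCBH the appropriate function is $u=\cosh s-1$, where $s$ is the distance from $A_0$ and $\sinh s=\sinh\rho\sin\theta$. On the wall it equals

$$u_0=V-1,\qquad V=\sqrt{1+N^2},$$

and its maximum $T=b-1$ is attained on the equator $\theta=\pi/2$. We shall need the bound

$$\Phi^*(u_0,w)\le\frac{2+4Nw}{V}\qquad\text{for all } w\ge0 . \tag{12}$$

The two sides have the same value and slope at $w=N$. The slope $\Phi_w^*$ equals $4$ on the first branch, is concave on the second and vanishes on the third. It therefore crosses the value $4N/V<4$ only once, from above, which proves Eq. (12).

The function $\Phi^*$ is singular at $z=w=0$. For small $\delta>0$ we replace it by

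$$\Phi(z,w)=\begin{cases}(z/\delta)\,\Phi^*(\delta^3,w), & 0\le z\le\delta,\\ \Phi^*(z-\delta+\delta^3,w), & \delta\le z\le T .\end{cases} \tag{13}$$

Both $\Phi$ and $F$ are now Lipschitz and non-negative. They are bounded independently of $\delta$, and they are at most $c_\delta w$ for some constant $c_\delta$. We extend them beyond $[0,T]$ as constants in $z$. For $z>\delta$ we still have $\mathcal D=0$. For $z<\delta$ we have $\mathcal D\ge\Phi^*(\delta^3,w)/\delta-6$, and $\Phi^*(\delta^3,w)\ge2$ once $w^2\ge5\delta^3$. Consequently

$$w\mathcal D\ge(2/\delta-6)\,w-2\sqrt{5\delta}\qquad(z<\delta). \tag{14}$$

This thin layer will produce the entropy.

We next choose the boundary conditions. We set $u=0$ on $A$. On $B$, with outward normal $n$, we write $v=u|_B$, $p=\partial_nu$ and $q=|\nabla v|$, so that $w^2=p^2+q^2$. The choice $v=u_0$ would leave the flux of $Z$ uncontrolled where $p<0$. We therefore treat $u_0$ as an obstacle and require, for a large constant $\lambda$,

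$$v\ge u_0,\qquad \Delta_Bv\le\lambda p,\qquad \Delta_Bv=\lambda p\ \ \text{where } v>u_0 , \tag{15}$$

with $v=0$ on $\partial B$.

This problem has a solution with $0\le u\le T$, $u\in W^{2,m}(\Sigma)$ and $v\in W^{2,m}(B)$, where we fix $m>3$. To construct it, take $\tilde u\in C^1(\Sigma)$ and solve Eq. (15) with $\tilde p=\partial_n\tilde u$ in place of $p$. This classical obstacle problem has a unique solution $v\in W^{2,m}(B)$, which obeys the Lewy–Stampacchia bounds [19]

$$\min(\lambda\tilde p,\Delta_Bu_0)\le\Delta_Bv\le\lambda\tilde p .$$

Then solve the Dirichlet problem $\Delta u=F(\tilde u,|\nabla\tilde u|)$ with boundary values $v$ and $0$. Because the faces are orthogonal, doubling across $A$ gives a manifold with smooth boundary and Lipschitz metric, to which the data extend as odd functions. The linear $W^{2,m}$ theory [20] then gives

$$\|u\|_{W^{2,m}}\le c\,(1+\|\tilde u\|_{C^1}). \tag{16}$$

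The map $\tilde u\mapsto u$ is thus compact on $C^1$, and it is continuous by uniqueness.

Consider a fixed point of this map, with $F$ and $\lambda$ multiplied by a parameter $\sigma\in(0,1]$. Since $0\le F\le c_\delta w$, it solves an equation $\Delta u=X\cdot\nabla u$ with $X$ bounded. The strong maximum and minimum principles and Hopf's lemma therefore apply, and $u\ge0$. A maximum larger than $T$ would lie on $B$, at a point with $v>u_0$ and $p>0$. Then $\Delta_Bv>0$ near that point, which is impossible at a maximum of $v$. Hence $u\le T$, and Eq. (16) bounds all such fixed points by interpolation. At $\sigma=0$ the map is constant, so the Leray–Schauder theorem [20] provides a solution at $\sigma=1$.

Since $F$ is Lipschitz, this solution is locally of class $W^{3,m}$ in the interior. The Morse–Sard theorem holds for real functions of class $W^{d,m}$ in $d<m$ dimensions [21]. Almost every $z\in(0,T)$ is therefore a regular value of both $u$ and $v$.

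For such $z$ the Euler characteristic $\chi(L_z)$ is not positive. As $L_z$ is orientable, it suffices to exclude spheres and disks. By (d), a spherical component would bound a region in the interior of $\Sigma$. The function $u$ would be constant there, contrary to the regularity of $z$.

The edge of a disk component cannot wind around the $\phi$ circle, again by (d). It would therefore bound a disk $B'\subset B$, and the two disks would enclose a region. On this region $u$ would have a minimum below $z$ or a maximum above $z$, attained inside $B'$. At a minimum Hopf's lemma gives $p<0$, so $\Delta_Bv<0$ nearby, which is impossible. At a maximum $p>0$, which is likewise impossible unless $v=u_0$ there. But then $u_0\le v$ also has a local maximum, so the point lies on the equator. Since $v=T>z$ on the whole equator, this non-contractible circle would lie inside $B'$, a contradiction.

For regular $z<\delta$, the union of $L_z$ with the part $\{v\le z\}$ of the wall is a competitor in the definition of $S$. That part lies in $\{u_0\le\delta\}$, whose area tends to zero with $\delta$. The coarea formula and Eq. (14) give

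$$\int_\Sigma w\mathcal D\ \ge\ \Big(\frac2\delta-6\Big)\int_0^\delta|L_z|\,dz-o(1)\ \ge\ 8S-o(1). \tag{17}$$

Here and below, $o(1)$ refers to the limit $\delta\to0$ and does not depend on $\lambda$.

We now integrate Eq. (9). To avoid the critical points of $u$, we use a smooth cutoff $\zeta(w)$ that vanishes near $w=0$, equals $1$ for $w\ge\tau$, and obeys $0\le\zeta'\le2/\tau$. Suppose first that $u$ is any smooth function vanishing on $A$. If $\mathrm{II}$ is the second fundamental form of the wall, then

$$Y\!\cdot n=w^{-1}\big[\nabla v\cdot\nabla p-\mathrm{II}(\nabla v,\nabla v)-Hp^2-p\,\Delta_Bv\big]. \tag{18}$$

On $A$ the same formula shows that $Y\cdot n\le0$, by (c). Let $e=\nabla v/q$ and $e'$ be an orthonormal frame on $B$. The geodesic curvature of $\partial L_z$ in $L_z$, multiplied by $q$, is

$$\mathcal K=w^{-1}\big[q^2\,\mathrm{II}(e',e')-p\,v_{e'e'}\big],$$

where subscripts denote components of the Hessian. We set $\mathcal K=0$ on $\{q=0\}$, where this Hessian vanishes almost everywhere. Thus

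$$Y\cdot n-\mathcal K=-Hw+w^{-1}(\nabla v\cdot\nabla p-p\,v_{ee}).$$

With $w'=(p'^2+q^2)^{1/2}$, define

$$\alpha_\zeta=\int_0^p\frac{\zeta(w')}{w'}\,dp',\qquad \omega_\zeta=\int_0^p\zeta'(w')\,dp' .$$

Scaling $p$ and $q$ shows that $q\,\partial_q\alpha_\zeta+\zeta p/w=\omega_\zeta$. Moreover $p=0$ on $\partial B$, because $n$ is tangent to $A$ there. An integration by parts yields

$$\int_\Sigma\nabla\!\cdot(\zeta Y)\le\int_B\big[\zeta\mathcal K-\zeta Hw-\alpha_\zeta\Delta_Bv-\omega_\zeta v_{ee}\big]. \tag{19}$$

Also, let $\psi\ge0$ be continuous, with compact support among the regular values. The Gauss–Bonnet theorem gives

$$\int_\Sigma\psi(u)\,wK+\int_B\psi(v)\,\mathcal K=2\pi\int\psi(z)\,\chi(L_z)\,dz. \tag{20}$$

Both relations extend to our solution, for which the right side of Eq. (20) is not positive. Indeed, by Eq. (7) and the Gauss equation, their integrands are at most quadratic in the second derivatives of $u$ and linear in those of $v$. The coefficients are continuous in the function and its first derivatives. Furthermore, $u$ is a limit in $W^{2,m}(\Sigma)$ of smooth functions that vanish on $A$ and converge on the wall in $W^{2,m}(B)$. To obtain them, one smooths an extension of $v$, and separately the remainder, which vanishes on $\partial\Sigma$.

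We add the divergence theorem for $\zeta\Phi\nu$ to twice Eq. (19), recalling that $\Phi=0$ on $A$, and let $\tau\to0$. The bulk term containing $\zeta'$ satisfies

$$\zeta'\,\nabla w\cdot Z\ge-\tfrac1{32}\,\zeta'\,\Phi_w^2w^2\ge-c\tau .$$

The term in $\omega_\zeta$ tends to zero, since $|\omega_\zeta|\le2$ and $\omega_\zeta=0$ for $q\ge\tau$. By the Gauss equation,

$$P-2K\ge\tfrac32\big(h-\tfrac12\Phi_w\big)^2-\tfrac12h^2-c ,$$

which is bounded below, so Fatou's lemma applies to $\zeta w(P-2K)$. Letting $\psi$ increase to the indicator function of the regular values in Eq. (20) gives

$$\int_\Sigma w(P-2K)\ge\int_\Sigma wP+2\int_B\mathcal K .$$

The geodesic curvature terms cancel, and (a) leaves

$$\int_\Sigma w(P+\mathcal D)\le\limsup_{\tau\to0}\int_B\Big[\zeta\Phi\frac pw-2\zeta Hw-2\alpha_\zeta\Delta_Bv\Big]. \tag{21}$$

To estimate the right side, let $C$ be the part of the wall on which $v=u_0$ and $p\ge0$. Outside $C$, Eq. (15) implies $\alpha_\zeta\Delta_Bv\ge\lambda\alpha_\zeta p$. The last quantity increases with $\zeta$ to a limit of at least $\lambda p^2/w$. The first and third terms therefore contribute at most

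$$\frac{\Phi p}{w}-\frac{2\lambda p^2}{w}\le\frac{\Phi^2}{8\lambda w}$$

per unit area. We choose $\lambda$ so large that this is less than $\delta$.

Almost everywhere on $C$, the first and second derivatives of $v$ agree with those of $u_0$:

$$q=q_0=\frac{N|\cos\theta|}{V},\qquad \Delta_Bu_0=\frac{\cos^2\theta-V^2\sin^2\theta}{V^3}.$$

There $\alpha_\zeta$ increases to the integrable function $\operatorname{arsinh}(p/q_0)$. The difference $\Phi-\Phi^*$ is bounded, and at each $z>0$ it tends to zero with $\delta$, uniformly in $w$. By Eq. (12), the integral over $C$ is at most $o(1)$ plus the integral of

$$G(p;H)=\frac{2+4Nw}{V}\,\frac pw-2Hw-2\operatorname{arsinh}\Big(\frac p{q_0}\Big)\Delta_Bu_0,\qquad w=\sqrt{p^2+q_0^2}. \tag{22}$$

Let $H_1$ be a constant with $0<H_1\le H$, and note that $G(0;H_1)=-2H_1q_0$. Equations (17) and (21) become

$$8S+\int_\Sigma wP+2H_1\!\int_{B\setminus C}(w-q_0)\le\int_CG(p;H)+\int_{B\setminus C}G(0;H_1)+o(1). \tag{23}$$

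The third term on the left is non-negative. Indeed, $v$ rises from $0$ to $T$ and returns to $0$ along every meridian, so $\int_Bq\ge\int_Bq_0$, while $q=q_0$ on $C$ and $w\ge q$ elsewhere.

Everything is now reduced to a function of one variable. In the CCBH we have $p=p_0=Nb\sin\theta/V$ and $w=N$. Differentiating Eq. (22) gives

$$\frac w2\,\partial_pG=\Gamma(p)+\gamma\varepsilon p,\qquad \Gamma(p)=\frac{q_0^2}{Vw^2}+\frac{2Nw}{V}-H_0p-\Delta_Bu_0 .$$

Substitution shows that $\Gamma(p_0)=0$. For $p\ge0$ we have $\Gamma'\le2N/V-H_0\le-\gamma$, because $N/V\le a/b$. With $G_0=G(p_0;H_0)$, it follows that

$$G(p;H)\le G_0+2\gamma\varepsilon N+2\gamma\int_{p_0}^p\frac{p_0-(1-\varepsilon)p'}{w'}\,dp' . \tag{24}$$

For $\varepsilon<1$ the integral is largest at $p=p_0/(1-\varepsilon)$. Since $w'\ge p'$, its value there is at most $p_0[-\ln(1-\varepsilon)-\varepsilon]$. The bracket is non-negative and $p_0\le N$, so

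$$G(p;H)\le G_0-2\gamma N\ln(1-\varepsilon)\qquad(p\ge0). \tag{25}$$

Setting $p=\varepsilon=0$ in Eq. (24), and using $w'\le N$ and $p_0\ge N\sin\theta$, we also obtain

$$G(0;H_0)\le G_0-\gamma N\sin^2\theta . \tag{26}$$

It remains to integrate $G_0$. An integration by parts turns its last term into $2b\sin\theta/V^2$. The first two terms are $(4-2/V^2)\,b\sin\theta$ and $-2(a^2+b^2)\sin\theta/b$. The three add up to $2\gamma N$. Writing $\langle X\rangle=(4\pi)^{-1}\int X\sin\theta\,d\theta\,d\phi$, we have

$$\int_BG_0=8S_0,\qquad \int_B2\gamma NX=8S_0\langle X\rangle,\qquad \int\!d\theta\,d\phi\;\beta\,(\mathcal E-\mathcal E_0)=S_0\langle\varepsilon\rangle . \tag{27}$$

To prove Eq. (5), take $H_1=H_0-\gamma\bar\varepsilon$, which is positive. By Eq. (25), both integrands on the right of Eq. (23) are at most $G_0-2\gamma N\ln(1-\bar\varepsilon)$. We integrate with Eq. (27) and let $\delta\to0$.

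To prove Eq. (6), take $H_1=H_0-\gamma\eta$. On $C$, Eq. (25) bounds the integrand by $G_0+2\gamma N(\varepsilon+\eta^2)$. Outside $C$, Eq. (26) and $q_0\le N$ bound it by

$$G_0+2\gamma N\big(\eta-\tfrac12\sin^2\theta\big)\le G_0+2\gamma N\Big[\varepsilon+\big(2\eta-\tfrac12\sin^2\theta\big)_+\Big].$$

Since $\sin^2\theta\ge1-|\cos\theta|$, the positive part has average at most $4\eta^2$. Hence $S/S_0\le1+\langle\varepsilon\rangle+5\eta^2$, which is Eq. (6).

Finally, suppose that $\varepsilon\le0$ and $S=S_0$, and take $H_1=H_0$. Equations (25) and (26) make Eq. (23) contradictory unless $\varepsilon=0$. Every term that we discarded from Eq. (23) must then tend to zero with $\delta$. By Eq. (26) the area of $B\setminus C$ tends to zero. So, therefore, does $\int_{B\setminus C}w$, and so does $\int_\Sigma wP$. On $C$, Eq. (24) gives

$$G_0-G\ge2\gamma\int_0^{|p-p_0|}\frac{x\,dx}{x+2a},$$

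a convex increasing function of $|p-p_0|$. Thus $v\to u_0$ and $p\to p_0$ in $L^1(B)$.

The functions $u$ and $\Delta u$ are uniformly bounded, so a subsequence converges in $C^1$ on compact subsets of the interior. We call the limit $u$ as well. Where $u>0$ the convergence is locally $C^2$, and $u$ solves Eq. (8) with $\Phi=\Phi^*$. Hence $P=0$ wherever $u$ and $w$ are positive. Passing to the limit in Green's formula shows that $u$ has Cauchy data $(u_0,p_0)$ on the wall. By elliptic regularity it is $C^2$ up to the wall, away from the edge.

Now follow the integral curves of $-\nu$ from the wall, where $w=N$ and $p_0>0$. They cannot return to $B$, and they cannot reach $A$ while $u>0$. Because $P=0$, they are geodesics orthogonal to shear-free level surfaces with $h=\frac12\Phi_w^*$. Along them,

$$\partial_\nu u=w,\qquad \partial_\nu w=\tfrac12\Phi^*-\tfrac14w\Phi^*_w .$$

The unique solution with the given wall values is $u=\cosh s-1$, $w=\sinh s$, and it has $h=2\tanh s$. The region swept out for $s>0$ therefore has the metric $ds^2+\cosh^2\!s\;\hat g$, with $\hat g$ constant along the curves. On the wall, both $s$ and the induced metric agree with those of the CCBH, and together they determine $\hat g$. This region is isometric to $\Sigma_0\setminus A_0$, as claimed.

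We have found that the cylinder of Ref. [2] carries an entropy in the full variational sense. For every wall radius and every $r_{\rm H}$, the CCBH maximizes $S$ among the geometries (a)–(d) with its quasilocal energy density, and it is the only maximizer outside its horizon. The first law, Eq. (3), is the linearization of Eq. (6). That inequality holds however strongly the interior is deformed, and it keeps the local temperature under the integral. Since $S\ge0$, Eq. (5) also gives the energy bound $\bar\varepsilon\ge1-\exp(1)$ without reference to a background spacetime.

We do not know whether the quadratic term in Eq. (6) can be dropped, or whether the logarithm in Eq. (5) is optimal when $\bar\varepsilon\neq0$. Our argument does not cover a contractible $\phi$ circle, as in the bubble of nothing [3], or horizons that meet the wall obliquely. Its use of the Gauss–Bonnet theorem confines it to four spacetime dimensions.

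---

¹ Data of lower energy do exist. Half of the Horowitz–Myers soliton [14], with the $\theta$ circle contractible, satisfies (a)–(d). For large $a$ it has $H=2+4/(27a^3)+\dots$, whereas $H_0=2+1/(4a^4)+\dots$.

² On the first branch, Eq. (8) reduces to $\Delta u=3|\nabla u|$, the equation used for hyperbolic positive energy theorems in Ref. [15]. Monotone level set quantities that depend on both $u$ and $w$ appear in Ref. [16], and the boundary term with $\operatorname{arsinh}(p/q)$ appears in Ref. [17]. Extracting an area from a thin layer, as in Eq. (17), is modelled on the perimeter estimate for obstacle problems in Ref. [18].

**References**

[1] M. Bañados, Phys. Rev. D **57**, 1068 (1998).

[2] J. D. E. Creighton and R. B. Mann, Phys. Rev. D **58**, 024013 (1998), gr-qc/9710042.

[3] S. F. Ross and G. Titchener, J. High Energy Phys. 02 (2005) 021.

[4] P. Guilleminot, R. Olea, and A. N. Petrov, arXiv:1712.09055.

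[5] N. Engelhardt and A. C. Wall, arXiv:1806.01281; J. Wang, arXiv:2007.00030.

[6] Y. Shi and L.-F. Tam, J. Diff. Geom. **62**, 79 (2002); S. Lu and P. Miao, J. Diff. Geom. **113**, 519 (2019); P.-N. Chen, arXiv:1810.10168.

[7] D. A. Lee and A. Neves, Commun. Math. Phys. **339**, 327 (2015).

[8] OpenAI, *The Penrose inequality for maximal asymptotically hyperbolic initial data*, preprint (2026), github.com/openai/math.

[9] N. Lashkari, J. Lin, H. Ooguri, B. Stoica, and M. Van Raamsdonk, arXiv:1605.01075.

[10] S. Fischetti and T. Wiseman, arXiv:1612.04373.

[11] D. Stern, J. Diff. Geom. **122**, 259 (2022).

[12] J. D. Brown and J. W. York, Phys. Rev. D **47**, 1407 (1993).

[13] S. Ryu and T. Takayanagi, Phys. Rev. Lett. **96**, 181602 (2006).

[14] G. T. Horowitz and R. C. Myers, Phys. Rev. D **59**, 026005 (1998).

[15] H. Bray, S. Hirsch, D. Kazaras, M. Khuri, and Y. Zhang, arXiv:2102.11421; A. Alaee, P.-K. Hung, and M. Khuri, Commun. Math. Phys. **396**, 451 (2022).

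[16] V. Agostiniani, L. Mazzieri, and F. Oronzio, Commun. Math. Phys. **405**, 54 (2024).

[17] A. Alaee, M. Khuri, and S.-T. Yau, arXiv:2309.02770.

[18] H. Brezis and D. Kinderlehrer, Indiana Univ. Math. J. **23**, 831 (1974).

[19] D. Kinderlehrer and G. Stampacchia, *An Introduction to Variational Inequalities and Their Applications* (Academic Press, New York, 1980), Chap. IV.

[20] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed. (Springer, Berlin, 1983), Theorems 9.6, 9.15 and 11.6.

[21] L. De Pascale, Indiana Univ. Math. J. **50**, 1371 (2001).
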